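# On the Liouville integrability of discrete O surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Discrete O surfaces are identified with the Yang–Baxter map of a pencil of quadrics. Surfaces with a distinguished spherical representation correspond to hyperplane sections of the pencil. On this basis, the twisted periodic problem is proved to be completely integrable in the sense of Liouville, for dual spaces of arbitrary dimension and signature. An invariant Poisson structure is constructed, and the spectral invariants of the monodromy matrix are shown to form a complete set of commuting integrals. The periodic Bäcklund transformation is canonical. The result applies to discrete isothermic, Guichard, linear Weingarten and minimal surfaces and to surfaces of constant discrete Gaussian or mean curvature.

## 1 Introduction

Schief (2001) defined discrete O surfaces as systems of parallel circular lattices whose duals in a pseudo-Euclidean space are also circular. The class contains the discrete isothermic surfaces of Bobenko & Pinkall (1996) and discrete versions of several other classical surfaces. Its integrability was established there in the form of a Lax pair and a Bäcklund transformation. Later work has supplied Lie-geometric descriptions of the main subclasses (Burstall *et al.* 2018, 2023), Lax pairs based on factorization (Hoffmann *et al.* 2024) and periodic Darboux transforms (Cho *et al.* 2024).

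A Lax pair provides conserved quantities for a periodic problem. It does not show that they commute or that there are enough of them. For *planar* lattices of constant cross-ratio, the periodic problem was solved in theta functions by Hertrich-Jeromin *et al.* (2001), and Liouville integrability was proved by Arnold *et al.* (2022). The scalar Hirota equation was treated by Faddeev & Volkov (1994). We know of no corresponding theorem for discrete O surfaces, or even for discrete isothermic surfaces in $\mathbb R^3$.

Here we prove such a theorem (Theorem 3), both for general O surfaces and for those constrained by a spherical representation. The latter are non-generic, so that their integrability does not follow by restriction. We treat both cases at once by showing that each is governed by a pencil of quadrics. Apart from mild conditions on the lattice parameters and the twist, we require only that the period be at least the dimension of the underlying vector space and, in the constrained case, that it satisfy a parity condition.

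Several ingredients are known. The Yang–Baxter map of a pencil is due to Adler *et al.* (2004); see also Dragović & Radnović (2012) for higher dimensions. Its Lax matrix is an instance of the construction of Suris & Veselov (2003), and transfer maps were introduced by Veselov (2003). Our two-form is of the type considered by Krichever & Phong (1998) and Alekseev *et al.* (1998). Lie algebras attached to pencils occur in Golubchik & Sokolov (2000). The use of Serre duality follows the theory of multiplicative Higgs bundles (Hurtubise & Markman 2002; Elliott & Pestun 2019). In that theory the structure group is constant along the curve, whereas ours degenerates at the singular quadrics. The analysis at these points, and the proof that actual lattices are sufficiently generic, make up much of what follows.

## 2 Discrete O surfaces and pencils of quadrics

Let $W=\mathbb R^n$ carry a non-degenerate inner product, and let bracketed subscripts denote unit shifts on $\mathbb Z^2$. A system of discrete O surfaces is a map $R:\mathbb Z^2\to\mathbb R^3\otimes W$ with
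$$R_{(1)}-R=X\otimes H,\qquad R_{(2)}-R=Y\otimes K,$$
where $\Gamma^2=1-pq$ and
$$X_{(2)}=\frac{X+qY}{\Gamma},\quad Y_{(1)}=\frac{Y+pX}{\Gamma},\quad H_{(2)}=\frac{H+pK}{\Gamma},\quad K_{(1)}=\frac{K+qH}{\Gamma},\tag{1}$$
$$X^2=Y^2=1,\qquad 2X\cdot Y+p+q=0,\qquad 2H\cdot K+qH^2+pK^2=0.\tag{2}$$
It follows that $H^2=\alpha(n_1)$ and $K^2=\beta(n_2)$. We assume that $\alpha$ and $\beta$ do not vanish and have no value in common.

For any quadratic form $Q$, let $r_v=1-2v\,Q(v,\cdot)/Q(v)$ be the reflection in $v$. Suppose that
$$2Q(v,w)+qQ(v)+pQ(w)=0,\qquad v'=\frac{v+pw}{\Gamma},\qquad w'=\frac{w+qv}{\Gamma}.\tag{3}$$
Then $Q(v')=Q(v)$ and $Q(w')=Q(w)$. In the Clifford algebra of $Q$ we have $\Gamma w'v=wv+qQ(v)=-\Gamma v'w$, whence
$$r_{w'}r_v=r_{v'}r_w.\tag{4}$$

By (4), the equations $\Phi_{(1)}=r_X\Phi$, $\Phi_{(2)}=r_Y\Phi$ define a frame $\Phi:\mathbb Z^2\to O(3)$. Put
$$x=\Phi^{-1}X,\quad y=\Phi^{-1}Y,\qquad v=(x,H),\quad w=(y,K).$$
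Since $r_Y(X+qY)=X+pY$, the frame interchanges $p$ and $q$ in the first two equations of (1). Hence (1) and (2) become (3), with $v'=v_{(2)}$ and $w'=w_{(1)}$, for *every* member of the pencil
$$Q_\lambda(x,H)=x^2-\lambda H^2\quad\text{on }\mathbb R^3\oplus W.\tag{5}$$
Conversely, $\Phi$ is recovered from $\Phi_{(1)}=\Phi r_x$, $\Phi_{(2)}=\Phi r_y$, and the calculation may be reversed.

The points $[v]$ and $[w]$ lie on the quadrics with *labels* $\lambda=1/\alpha$ and $\lambda=1/\beta$. Equations (3) say that $[v']$ and $[w']$ are the second intersections of the line $vw$ with these quadrics. Any two adjacent edges of a quadrilateral determine the other two by this rule. We call it a *flip*.

We say that $R$ is *constrained* by a non-zero vector $c\in W$ if the contraction $R_\circ=R\cdot c$ is a spherical representation, that is
$$R_\circ^2=1,\qquad R_{\circ(1)}=r_XR_\circ,\qquad R_{\circ(2)}=r_YR_\circ .$$
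The last two conditions follow from the first if no edge of $R_\circ$ collapses. The unit vector $\nu=\Phi^{-1}R_\circ$ is then constant, and $v,w$ lie in the hyperplane
$$H\cdot c+2\nu\cdot x=0.\tag{6}$$
Conversely, (6) implies that $\Phi\nu$ and $R\cdot c$ have the same edges, so that they agree after a translation of $R$. Eliminating $\nu\cdot x$, we find that the restriction of (5) to the hyperplane is
$$Q_\lambda(x_\perp,H)=x_\perp^2+\tfrac14(H\cdot c)^2-\lambda H^2\quad\text{on }\nu^\perp\oplus W.\tag{7}$$

**Theorem 1 (O surfaces and pencils of quadrics).** *Up to congruence, systems of discrete O surfaces correspond to assignments of points to the edges of $\mathbb Z^2$ which are related on each quadrilateral by the flip of the pencil (5). Constrained systems correspond in the same way to the pencil (7).*

The linear system $u_{(1)}=r_vu$, $u_{(2)}=r_wu$ is compatible by (4). It is the Lax pair of Schief (2001) in the gauge $u=(\Phi^{-1}\vec M,-\underline M)$, where $\vec M,\underline M$ are the eigenfunctions used there.

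## 3 Periodic lattices and the monodromy matrix

### 3.1 The phase space

We work with a general pencil $Q_\lambda=A-\lambda B$ on a complex vector space $U$ of dimension $N\ge3$. Here $A,B$ are linearly independent and $\det Q_\lambda\not\equiv0$. A point $e\in\mathbb P^1$ is *singular* if $V_e=\ker Q_e\neq0$. Every automorphism $g$ of the pair $(A,B)$ preserves the corresponding generalized eigenspace $U_e\supset V_e$. If $Q^{-1}$ has a simple pole at $e$, then $U_e=V_e$, and this space is orthogonal to the other generalized eigenspaces.

Fix a meromorphic differential $\varpi$ on $\mathbb P^1$ without zeros. Its polar divisor $D$ has degree two. A matrix is called *cyclic* if its minimal and characteristic polynomials agree.

**Definition 1 (Admissible twists).** *A family $\mathcal G$ of automorphisms $g$ is admissible if it is described as follows at the singular points.*

(a) *If $e\in D$, the pole order of $Q^{-1}$ is at most the multiplicity of $e$ in $D$, and $g|_{U_e}$ is fixed. Either $g|_{V_e}$ is cyclic, or it is diagonalizable and $e$ is a simple point of $D$.*

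(b) *If $e\notin D$, the pole of $Q^{-1}$ is simple, $\dim V_e$ is even, and $g|_{V_e}$ ranges over $SO(V_e)$.*

Choose non-singular labels $\lambda_1,\dots,\lambda_m\notin D$, not necessarily distinct, with $m\ge N$. The phase space is the irreducible variety
$$M=\{([v_1],\dots,[v_m],g):\ Q_{\lambda_j}(v_j)=0,\ g\in\mathcal G\}.$$
The group $Z$ of automorphisms which normalize $\mathcal G$ acts on $M$. The action is locally free wherever the $v_j$ span $U$. We set
$$L_j=r_{v_j}\ \ (j\le m),\qquad L_{m+1}=g,\qquad T(\lambda)=L_{m+1}L_m\cdots L_1,\qquad \chi=\det(\mu-T(\lambda)).$$

The dynamics is generated by flips of consecutive points with distinct labels and by the *shift* $(v_1,\dots,v_m)\mapsto(v_2,\dots,v_m,g^{-1}v_1)$. These are $Z$-equivariant birational maps which permute the labels. A flip preserves $T$ by (4), and the shift replaces $T$ by $L_1TL_1^{-1}$. Thus the coefficients of $\chi$ are conserved.

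### 3.2 Periodic O surfaces

Let $m_1,m_2\geq1$ and $m=m_1+m_2$. A system of O surfaces is *periodic* if translation by $(m_1,m_2)$ acts on $X,Y$ as some $\Lambda\in O(3)$ and on $H,K$ as some $\gamma^{-1}\in O(W)$, up to a common sign on each edge. For $\gamma=1$, each surface of the system is invariant under a Euclidean motion.

The translated frame has the form $\Lambda\Phi h$ with constant $h\in O(3)$, and $\det h=(-1)^m\det\Lambda$. The edge points are therefore translated by $g^{-1}$, where $g=(h,\gamma)$. The points on a monotone lattice path from $(0,0)$ to $(m_1,m_2)$ define a point of $M$ and determine the lattice. Translating the path is a composition of flips and shifts.

For the pencil (5), the singular points are $0$ and $\infty$, with kernels $W$ and $\mathbb R^3$. We take
$$\varpi=d\lambda/\lambda.\tag{8}$$
The orthogonal matrix $h$ is diagonalizable. A fixed twist $(h,\gamma)$ is therefore admissible if $\gamma$ is diagonalizable or cyclic.

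In the constrained case we require $\gamma c=c$ and that $R_\circ$ be rotated by $\Lambda$, so that $h\nu=\nu$. The inverse of the $W$-part of (7) is $-\lambda^{-1}\big(1+c\otimes c/(4\lambda-c^2)\big)$, and we take
$$\varpi=\frac{d\lambda}{\lambda(4\lambda-c^2)}.\tag{9}$$
The kernels are $c^\perp$ at $0$, the line spanned by $c$ at $c^2/4$ if $c^2\ne0$, and the plane $\nu^\perp$ at $\infty$. The last point is of type (b) if $\det h=1$. The twists are then admissible if $\gamma|_{c^\perp}$ is cyclic or, when $c^2\neq0$, diagonalizable.

## 4 Variations of the monodromy matrix

After a Möbius transformation of $\lambda$, we may assume that $\infty$ is neither singular, nor a label, nor in $D$. We write $t$ for a local parameter at a point $e$. All statements concern a dense Zariski-open subset of $M$, which is shrunk finitely many times.

### 4.1 The poles

Let $e$ be a label which occurs $k$ times. Each of the corresponding $L_j$ has a simple pole with residue of rank one. The coefficient of $t^{-k}$ in $\operatorname{tr}T$ is a non-zero multiple of a product of $k$ factors $Q_e(v_i,Gv_j)$. Here $j,i$ are cyclically consecutive indices with label $e$, and $G$ is the product of the intervening matrices.

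If $i\neq j$, such a factor is generically non-zero because a quadric spans $U$. If $i=j$, write $G=G_1r_wG_2$. Were the factor zero for all $w$ on its quadric, the form
$$w\mapsto Q_e(v_j,G_1w)\,Q_e(w,G_2v_j)$$
would be a singular member of the pencil. This cannot hold for all $v_j$, since there are only finitely many singular members. Hence $\operatorname{tr}T$ has a pole of order exactly $k$.

Put $T_0=T$ and $T_j=L_jT_{j-1}L_j^{-1}$. Each $T_j$ is a cyclic permutation of the product $T$. Thus $t^kT_j$ is holomorphic, and at $t=0$ it has rank one and non-zero trace. Its non-zero eigenvalue has a holomorphic eigenprojector, whose adjoint is the projector of $T_j$ for the reciprocal eigenvalue. The pole of $\wedge^2L_j$ is at most simple, so that $\wedge^2T_j$ has a pole of order at most $k$. The remaining $(N-2)$-dimensional block of $T_j$ is therefore holomorphic.

Since $L_j$ intertwines $T_{j-1}$ and $T_j$, there are frames $C_j$, with $C_{m+1}=C_0$, such that
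$$C_j^{-1}L_jC_{j-1}=\operatorname{diag}(a_j,L_j',a_j^{-1}).\tag{10}$$
These frames are holomorphic in $t$ and locally on $M$, and they bring $Q$ into a constant standard form. The product of the $a_j$ has a pole of order $k$. Consequently, $a_j$ has a simple pole if $\lambda_j=e$ and is a unit otherwise. As the residues have rank one, each $L_j'$ is holomorphic.

In particular, the leading coefficient of $T$ at $\lambda_1$ has the polar hyperplane of $v_1$ as its kernel. We recover $v_2$ in the same way from $TL_1$, and so on. Thus $T$ determines the point of $M$ rationally, and a tangent vector $\delta$ is determined by
$$\theta=\delta T\,T^{-1}.$$

### 4.2 The tangent space

Let $\mathfrak g$ be the sheaf on $\mathbb P^1$ of holomorphic $Q$-skew endomorphisms of $U$. Let $\mathfrak g^0$ be the subsheaf of those of the form $\Xi Q$ with $\Xi$ holomorphic and skew-symmetric. Since $\Xi$ must vanish at $\infty$, the sheaf $\mathfrak g^0$ is a sum of copies of $\mathcal O(-1)$, and
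$$H^0(\mathfrak g^0)=H^1(\mathfrak g^0)=0.\tag{11}$$
Let $\mathfrak h$ equal $\mathfrak g$ at points of type (b) and $\mathfrak g^0$ elsewhere. At such a point, $\mathfrak g/\mathfrak g^0\cong so(V_e)$. Define the vector bundle
$$\mathcal E=\mathfrak h+\operatorname{Ad}_T\mathfrak h,$$
which equals $\mathfrak h$ away from the labels.

Away from the labels, $\delta L_jL_j^{-1}$ lies in $\mathfrak g^0$ for $j\le m$, and $\delta g\,g^{-1}$ lies in $\mathfrak h$. At a label, (10) shows that $\theta$ is the sum of $(1-\operatorname{Ad}_T)(\delta C_0C_0^{-1})$ and a holomorphic skew matrix. Hence $\theta\in H^0(\mathcal E)$.

By (10), $\mathcal E/\mathfrak g$ has length $k(N-2)$ at a label of multiplicity $k$. It follows from (11) that
$$\dim H^0(\mathcal E)=m(N-2)+\dim\mathcal G=\dim M.$$
Thus $H^0(\mathcal E)$ is the tangent space of $M$.

We next show that $\delta\mapsto\theta(e)\in so(Q_e)$ is surjective at a fixed non-singular point $e$ which is not a label. Let $\xi_0\in so(Q_e)$ be trace-orthogonal to all values of $T^{-1}\delta T$ at $e$, and put $\xi_j=L_j\xi_{j-1}L_j^{-1}$. Varying $v_j$ on its quadric gives
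$$Q_e(\xi_{j-1}v_j,\cdot)=s_j\,Q_{\lambda_j}(v_j,\cdot)\tag{12}$$
for some scalar $s_j$.

If $s_j=0$, then $\xi_{j-1}v_j=0$ and $\xi_j=\xi_{j-1}$. Evaluating the next equation on $v_j$ gives $s_{j+1}Q_{\lambda_{j+1}}(v_{j+1},v_j)=0$, so that $s_{j+1}=0$. Hence $s_1=0$ forces the skew map $\xi_0$ to annihilate $v_1,\dots,v_{N-1}$, and therefore to vanish. The first $N-1$ equations (12) thus have at most a one-dimensional space of solutions.

Suppose that a non-zero solution satisfied the $N$th equation for all $v_N$. The one-form $Q_e(\xi_{N-1}v,dv)$ would then vanish on the cone $Q_{\lambda_N}(v)=0$. Differentiating, we see that the skew form $Q_e(\xi_{N-1}\cdot,\cdot)$ would vanish on every tangent hyperplane. But the equations of the hyperplanes on which a non-zero skew form vanishes span at most two dimensions, while $N\ge3$. This proves surjectivity.

A vector bundle on $\mathbb P^1$ is a sum of line bundles. If its global sections span one fibre, all degrees are non-negative, and the sections span every fibre. We have proved the following.

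**Lemma 1 (The tangent space).** *The map $\delta\mapsto\theta$ identifies the tangent space of $M$ with $H^0(\mathcal E)$. These sections span the fibre of $\mathcal E$ at every point of $\mathbb P^1$.*

### 4.3 Isospectral variations

By Lemma 1, $T(\lambda)$ has simple spectrum for generic $\lambda$. Let $\delta\chi=0$, and let $P_i$ be the eigenprojectors of $T$. Then
$$\xi^\circ=\sum_i\delta P_i\,P_i\tag{13}$$
is rational in $\lambda$, is $Q$-skew, and satisfies $\delta T=[\xi^\circ,T]$. Any solution $\xi_0$ of the latter equation extends uniquely to a solution of
$$\delta L_j=\xi_jL_j-L_j\xi_{j-1},\qquad \xi_{m+1}=\xi_0.\tag{14}$$
We show that (14) has a holomorphic skew solution near every point $e$. Away from the labels it suffices to find $\xi_0$. The $Q$-skew part of a solution is again a solution.

*(i) Non-singular points which are not labels.* Let $r$ be the centralizer dimension of an element with simple spectrum in the relevant component of $O(N)$. The characteristic polynomials of that component depend on $r$ parameters, and each belongs to finitely many conjugacy classes. An element with a larger centralizer has a multiple eigenvalue. These elements therefore form a set of codimension at least two.

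By Lemma 1, the map $M\to O(Q_e)$ given by $T(e)$ is a submersion for every such $e$. As $e$ is a single parameter, a generic point of $M$ avoids the exceptional set for all $e$ simultaneously. Then $1-\operatorname{Ad}_T$ has constant rank near $e$ and its image is a subbundle of $\mathfrak g$. This subbundle contains $\theta$, which gives $\xi_0$.

*(ii) Labels.* Let $T'$ be the middle block of $C_0^{-1}TC_0$. Modulo infinitesimal conjugations, $\delta T'\,T'^{-1}$ is the middle block of $\theta$, whose value at $e$ is arbitrary by Lemma 1. Hence $T'(e)$ generically has simple spectrum, and all $P_i$ are holomorphic at $e$.

We may then choose the frames so that all matrices $\Delta_j=C_j^{-1}L_jC_{j-1}$ are diagonal. Their logarithmic variations are holomorphic and add up to zero. A holomorphic solution of (14) is
$$\xi_j=\delta C_jC_j^{-1}+C_j\Big(\sum_{i\le j}\delta\Delta_i\Delta_i^{-1}\Big)C_j^{-1}.$$

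*(iii) Points of type (b).* At any singular point, $T(e)$ equals $g$ on $V_e$ and induces an orthogonal map $\bar T$ on $U/V_e$. In the present case, Lemma 1 shows that the pair $(\bar T,g|_{V_e})$ is generic. A generic element of $SO(V_e)$ has no eigenvalue $\pm1$, because $\dim V_e$ is even. Hence $T(e)$ has simple spectrum, and the $P_i$ and (13) are holomorphic.

*(iv) Points of type (a) with $g|_{V_e}$ cyclic.* By Lemma 1, both $\bar T$ and the off-diagonal block of $T(e)$ are generic. A block triangular matrix with cyclic diagonal blocks and generic off-diagonal block is cyclic, as one sees by using companion forms and a single corner entry. Thus $T$ is holomorphically conjugate to its companion matrix, and $\delta T=[\eta,T]$ with $\eta$ holomorphic. We must show that the adjoint $\eta^*=Q^{-1}\eta^{\mathsf T}Q$ is holomorphic too.

Let $\mathcal L=U\otimes\mathcal O_e$ and $\mathcal L^\vee=Q^{-1}(U^*\otimes\mathcal O_e)\supset\mathcal L$. Both are cyclic modules over $\mathcal O_e[T]$, since $QT^{-1}=T^{\mathsf T}Q$. Hence $\mathcal L=\phi(T)\mathcal L^\vee$ for some $\phi\in\mathcal O_e[\mu]$. As $\theta\in\mathfrak g^0$, the matrix $\delta T$ maps $\mathcal L^\vee$ into $\mathcal L$, and so does $[\eta,\phi(T)]$. It follows that $\phi(T)\eta\mathcal L^\vee\subset\mathcal L$, that is $\eta\mathcal L^\vee\subset\mathcal L^\vee$. This says that $\eta^*$ is holomorphic, and we take $\xi_0=(\eta-\eta^*)/2$.

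*(v) Points of type (a) with $g|_{V_e}$ diagonalizable and $e$ simple in $D$.* In a holomorphic frame independent of the point of $M$, we have $Q=\operatorname{diag}(1,t)$, with the second block belonging to $V_e$. Put $t=z^2$ and conjugate $T$ by $\operatorname{diag}(1,z)$. The result is a holomorphic orthogonal matrix
$$\tilde T=\operatorname{diag}(\bar T,g|_{V_e})\exp(zE_1+z^2E_2+\cdots),$$
where $E_1$ is off-diagonal and $E_2$ is block diagonal. The three blocks of $\Xi(e)$ in $\theta=\Xi Q$ control, in triangular fashion, the variations of $\bar T$, of $E_1$ and of the $V_e$-block of $E_2$. By Lemma 1 these three data are generic.

We apply the reduction process of perturbation theory (Kato 1966, Ch. II, §2.3). It states that, for a semisimple eigenvalue $\kappa$ of $\tilde T(0)$ with total projector $P(z)$, the matrix $(\tilde T-\kappa)P/z$ is holomorphic. Its value at $z=0$ is the compression of $\tilde T'(0)$ to the eigenspace. The step may be repeated at any semisimple eigenvalue of this compression.

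Here $\bar T$ has simple spectrum, and it can share only the eigenvalues $\pm1$ with $g|_{V_e}$. A multiple eigenspace is therefore of one of two kinds.

- It lies in $V_e$. The compression of $E_1$ then vanishes.
- It is the sum of a non-isotropic line and a non-degenerate subspace of $V_e$. The compression of $E_1$ is then a generic skew matrix of rank two coupling these summands. It has two simple non-zero eigenvalues and a semisimple eigenvalue zero, if any, whose eigenspace is a non-degenerate subspace of $V_e$.

On the subspace of $V_e$ which remains in either case, the second step gives $\kappa$ times the compression of $E_2$, plus terms depending only on $\tilde T(0)$ and $E_1$. This compression is an arbitrary matrix if $\kappa\ne\pm1$ and an arbitrary skew matrix otherwise. It can be chosen large with simple spectrum, so that the sum generically has simple spectrum.

All eigenprojectors of $\tilde T$ are therefore holomorphic, jointly in $z$ and the point of $M$. It follows that (13) is $O(1/z)$. Being single-valued in $t$, it is holomorphic.

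**Lemma 2 (Local triviality).** *If $\delta\chi=0$, then (14) has a solution with all $\xi_j\in\mathfrak g$ near every point of $\mathbb P^1$.*

## 5 An invariant two-form

### 5.1 Construction

By a *leaf* we mean a connected component of a level set of $\chi\bmod D$. Thus we fix $\chi$ at the two points of $D$, or $\chi$ and $\chi_\lambda$ at a double point. Locally on a leaf,
$$T\equiv CT_*C^{-1}\pmod D,$$
with $T_*$ constant and $C$ holomorphic and invertible.

At a double point this holds because $T$ is cyclic there. At a simple point $e$, we restrict to the open set on which the centralizer of $T(e)$ in $GL(U)$ has minimal dimension. Only finitely many conjugacy classes have a given characteristic polynomial, and classes of equal dimension do not meet each other's closures. The class of $T(e)$ is therefore locally constant on a leaf.

For matrix-valued functions, put
$$\Omega(G_2,G_1)=\operatorname{tr}\big(G_2^{-1}dG_2\wedge dG_1G_1^{-1}\big),\qquad \tau(G)=\tfrac13\operatorname{tr}(G^{-1}dG)^3,$$
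where $d$ acts on $M$. Direct expansion gives the standard identities
$$d\Omega(G_2,G_1)=\tau(G_1)+\tau(G_2)-\tau(G_2G_1),\tag{15}$$
$$\Omega(G_2,G_1\Psi)+\Omega(G_1,\Psi)=\Omega(G_2G_1,\Psi)+\Omega(G_2,G_1).\tag{16}$$

**Definition 2 (The two-form).** *With $\Psi_0=C$ and $\Psi_j=L_j\Psi_{j-1}$, set*
$$\Theta=\sum_{j=1}^{m+1}\Omega(L_j,\Psi_{j-1})\pmod D,\qquad \omega=\sum_{e\in D}\operatorname{Res}_e\,\Theta\,\varpi.$$

Since $\Psi_{m+1}=CT_*$, the matrices $\xi_j=\delta\Psi_j\Psi_j^{-1}$ solve (14) modulo $D$. Using (14) for both $\delta$ and $\delta'$, and cancelling the telescoping terms $\operatorname{tr}\xi_j\xi_j'$, we obtain
$$\Theta(\delta,\delta')=f[\xi]:=-\sum_{j=1}^{m+1}\operatorname{tr}\big(\xi_j\,\delta'L_jL_j^{-1}+\xi_{j-1}L_j^{-1}\delta'L_j\big).\tag{17}$$
This expression does not involve $\xi'$. By antisymmetry, it does not depend on the choice of the solution $\xi$ of (14) either. Thus $\omega$ is well defined, $Z$-invariant, and unchanged by cyclic permutations of the $m+1$ factors. It is real for real data.

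A reflection is its own inverse, so that $\tau(L_j)=0$ for $j\le m$. By (15), $d\Theta=\tau(g)$, which is independent of $\lambda$. The residues of $\varpi$ add up to zero, and hence $d\omega=0$.

### 5.2 Invariance

By (16), refactorizing two adjacent matrices changes $\Theta$ by the change in their $\Omega$. For a reflection $L$ one has
$$\Omega(gLg^{-1},g)=\operatorname{tr}(L\,dL\wedge g^{-1}dg)=\Omega(g,L).$$
Together with cyclic symmetry, this shows that the shift preserves $\omega$.

For a flip, normalize $B(v)=B(w)=1$. Then $Q_\lambda(v)$ and $Q_\lambda(w)$ are constant on $M$, and $p,q$ do not depend on $\lambda$. Fix a generic $\lambda$ and denote $Q_\lambda$ by a dot. For unit vectors $a,b$,
$$\tfrac18\Omega(r_a,r_b)=(a\cdot b)\,(da\mathbin{\dot\wedge}db)-(b\cdot da)\wedge(a\cdot db).$$
Choose an orthonormal frame of their plane, with $df_1=\epsilon f_2+\mathsf n_1$ and $df_2=-\epsilon f_1+\mathsf n_2$, where $\mathsf n_1,\mathsf n_2$ are normal to the plane. If $b$ and $a$ have polar angles $\varphi$ and $\varphi+\vartheta$, then
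$$\tfrac18\Omega(r_a,r_b)=d\vartheta\wedge(d\varphi+\epsilon)-\sin\vartheta\cos\vartheta\;\mathsf n_1\mathbin{\dot\wedge}\mathsf n_2.$$

The two sides of (4) have the same plane and the same $\vartheta$ modulo $\pi$. Their angles $\varphi$ differ by the angle $\sigma$ from $v$ to $w$. With the constant $\rho=\sqrt{Q(v)/Q(w)}$, equations (3) give
$$\cos\sigma=-\tfrac12(q\rho+p/\rho),\qquad \Gamma\cos\vartheta=\tfrac12(q\rho-p/\rho),\qquad \Gamma\sin\vartheta=\sin\sigma.$$
Differentiating $\cot\vartheta$, we find $\Gamma^2\,d\vartheta\wedge d\sigma=d(\Gamma\cos\vartheta)\wedge d\cos\sigma=\frac12dp\wedge dq$. Therefore
$$\Omega(r_{v'},r_w)-\Omega(r_{w'},r_v)=\frac{4\,dp\wedge dq}{1-pq}.\tag{18}$$
The right-hand side is independent of $\lambda$, so that flips preserve $\omega$. Up to a constant, it is the area form in the two angles of a circular quadrilateral which was used by Bazhanov *et al.* (2008).

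## 6 Liouville integrability

### 6.1 Completeness of the integrals

Let $\mathcal S\supset\mathcal V\supset\mathcal Z$ be the tangent spaces to the leaf, to the level set of $\chi$ and to the $Z$-orbit at a generic point. Let $\mathfrak c\subset\mathfrak g$ be the vector bundle of elements commuting with $T$. At generic $\lambda$ it is spanned by the matrices $T^k-T^{-k}$. We identify $\mathcal V/\mathcal Z$ and $\mathcal S/\mathcal V$ with a pair of dual cohomology groups.

*The directions along the level sets.* For $\delta\in\mathcal V$, let $\xi^e$ be the local solutions of Lemma 2, with $\xi^e_0=\xi^\circ$ for almost all $e$. The germs $c^e=\xi^e_0-\xi^\circ$ commute with $T$. Their principal parts define a class $\iota(\delta)\in H^1(\mathfrak c)$.

This class vanishes precisely when $\delta T=[\xi,T]$ for a global section $\xi$ of $\mathfrak g$. Such a section is constant and is an infinitesimal automorphism of the pencil. Since $T$ determines the point of $M$, this means that $\delta\in\mathcal Z$.

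Conversely, given principal parts $c^e$, (11) provides a rational skew $\zeta$ with $\zeta+c^e\in\mathfrak g^0$ at every $e$. Then $(1-\operatorname{Ad}_T)\zeta$ is a section of $\mathcal E$. By Lemma 1 it defines a vector of $\mathcal V$, whose class is the given one. Hence
$$\iota:\mathcal V/\mathcal Z\cong H^1(\mathfrak c).\tag{19}$$

*The transverse directions.* For $\delta'\in\mathcal S$, with $\theta'=\delta'T\,T^{-1}$, consider the functional
$$\pi(\delta'):c\mapsto\operatorname{tr}(c\,\theta')$$
on $\mathfrak c$. It is holomorphic because $\theta'\in\mathfrak g+\operatorname{Ad}_T\mathfrak g$. It vanishes on $D$ because $\delta'T$ is a commutator with $T$ modulo $D$. It vanishes identically precisely when $\delta'\chi=0$.

To prove that $\pi$ is onto, let $s\in H^0(\mathfrak c^*(-D))$. Near each $e$ we can write $s=\operatorname{tr}(\,\cdot\,\theta_e)$ with $\theta_e\in\mathfrak h$, as follows.

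- At non-singular points other than labels, $\mathfrak c$ is a direct summand of $\mathfrak g$, on which the trace form is non-degenerate.
- At labels and at points of type (b), the $P_i$ are holomorphic. The non-zero differences $P_i-P_i^*$, one for each pair, form a basis of $\mathfrak c$ in which the trace form is twice the identity.
- At a singular point of multiplicity $k$ in $D$, $\mathfrak c$ is a direct summand of $\operatorname{End}U\otimes\mathcal O_e$. Hence $s=t^k\operatorname{tr}(\,\cdot\,\eta)$ with $\eta$ holomorphic, and $\theta_e=t^k(\eta-\eta^*)/2$ lies in $\mathfrak g^0$ because $t^kQ^{-1}$ is holomorphic.

We also have $s=\operatorname{tr}(\,\cdot\,\theta^\circ)$ for a rational section $\theta^\circ$ of $\mathfrak c$, which serves as $\theta_e$ for almost all $e$. The difference $\theta_e-\theta^\circ$ is orthogonal to $\mathfrak c$, and so equals $(1-\operatorname{Ad}_T)\zeta_e$ for a meromorphic skew germ $\zeta_e$. By (11), there is a rational $\zeta$ with $\zeta-\zeta_e\in\mathfrak g^0$ everywhere.

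Then $\theta^\circ+(1-\operatorname{Ad}_T)\zeta$ is a section of $\mathcal E$ which represents $s$. The corresponding tangent vector lies in $\mathcal S$, since
$$\delta'\operatorname{tr}T^k=\tfrac k2\,s(T^k-T^{-k})\equiv0\pmod D.$$
Hence
$$\pi:\mathcal S/\mathcal V\cong H^0(\mathfrak c^*(-D)).\tag{20}$$

*The pairing.* Let $\delta\in\mathcal V$ and $\delta'\in\mathcal S$. We claim that the function $f[\xi^e]$ in (17) is holomorphic at $e$. Only terms with $\lambda_j=e$ need attention; write $L=L_j$ and $v=v_j$.

With the normalization of §5.2, $Q(v,\delta v)=0$ for all $\lambda$. Choose a holomorphic vector $u$ with $Q(u,v)=1$, and put $\eta=\delta v\,Q(u,\cdot)-u\,Q(\delta v,\cdot)$. Then $\eta$ is holomorphic and skew with $\eta v=\delta v$, so that $\delta L=[\eta,L]$. Likewise $\delta'L=[\eta',L]$.

By (14), $\xi_j^e-\eta=L(\xi^e_{j-1}-\eta)L$. Using $L^2=1$, the $j$th summand of (17) becomes
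$$\operatorname{tr}\big((\xi^e_j-\xi^e_{j-1})(\eta'-L\eta'L)\big)=2\operatorname{tr}\big((\xi^e_j-\xi^e_{j-1})\eta'\big),$$
which is holomorphic, as claimed.

It follows that $\omega(\delta,\delta')$ is the sum of the residues of $f[\xi^e]\varpi$ over *all* points $e$. Moreover, (17) gives
$$f[\xi^e]-f[\xi^\circ]=-2\operatorname{tr}(c^e\theta').$$
The residues of the rational differential $f[\xi^\circ]\varpi$ add up to zero, and therefore
$$\omega(\delta,\delta')=-2\sum_{e\in\mathbb P^1}\operatorname{Res}_e\operatorname{tr}(c^e\theta')\,\varpi.\tag{21}$$

Multiplication by $\varpi$ identifies $\mathcal O(-D)$ with the canonical bundle. Thus (21) is $-2$ times the Serre pairing of $\iota(\delta)$ with $\pi(\delta')$. By (19), (20) and Serre duality, $\mathcal V$ is isotropic and $\omega$ pairs $\mathcal V/\mathcal Z$ perfectly with $\mathcal S/\mathcal V$. The kernel of $\omega$ is therefore $\mathcal Z$, and $\mathcal V/\mathcal Z$ is Lagrangian in $\mathcal S/\mathcal Z$.

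The leaves modulo $Z$ thus form a regular foliation by symplectic manifolds, which defines a Poisson structure. Here $M/Z$ denotes the quotient of a suitable invariant open subset. We summarize:

**Theorem 2 (Liouville integrability for pencils of quadrics).** *Let the twists be admissible and $m\geq N$. On a dense Zariski-open subset of $M/Z$, the form $\omega$ defines a Poisson structure whose symplectic leaves are the components of the level sets of $\chi\bmod D$. The coefficients of $\chi$ are in involution, and their common level sets are Lagrangian in the leaves. All flips and shifts preserve both $\chi$ and the Poisson structure.*

### 6.2 Application to discrete O surfaces

Real points are Zariski dense in $M$ whenever real lattices with the given parameters exist, since a non-singular real quadric with a real point has a dense set of them. Theorems 1 and 2 and §3.2 therefore give the main result.

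**Theorem 3 (Liouville integrability of discrete O surfaces).** *Consider periodic systems of discrete O surfaces with prescribed $\alpha,\beta,\gamma$ and a dual space of any dimension $n$ and signature, in either of the following settings.*

(i) *There is no constraint, $m\ge n+3$, $h\in O(3)$ is prescribed arbitrarily, and $\gamma$ is diagonalizable over $\mathbb C$ or cyclic.*

(ii) *The systems are constrained by $c$, with $n\ge2$, $m\ge n+2$, $\alpha c^2\ne4$, $\beta c^2\neq4$ and $(-1)^m\det\Lambda=1$. The restriction $\gamma|_{c^\perp}$ is cyclic or, if $c^2\neq0$, diagonalizable over $\mathbb C$.*

*Then the lattice translations are birational Poisson maps for the structure defined by (8) or (9), respectively. They are completely integrable in the sense of Liouville: the coefficients of $\chi$ contain a complete set of commuting integrals.*

A translation which restores the order of the labels commutes with the Hamiltonian flows of the integrals. It therefore acts as a translation in the affine coordinates which these flows define on the level sets. Every compact regular component is a torus, on which an iterate that preserves it acts quasi-periodically (Veselov 1991).

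### 6.3 The Bäcklund transformation

The Bäcklund transformation of Schief (2001, §6) with parameter $\lambda_0$ is generated by a solution $u$ of the Lax pair at $\lambda_0$ with $Q_{\lambda_0}(u)=0$. In the constrained case, $u$ lies in the hyperplane (6). Its transformation laws are equations (1) for a third lattice direction carrying the vectors $\vec M/|\vec M|$ and $-\underline M/|\vec M|$. In the present terms, they are flips of $v_j$ with $u$:
$$r_{u_j}L_j=L_j^{\rm new}\,r_{u_{j-1}},\qquad u_j=L_j(\lambda_0)u_{j-1}.$$

Take $\lambda_0$ generic and let $u_0$ be a null eigenvector of $T(\lambda_0)$. Then $gr_{u_m}=r_{u_0}g$. The new lattice is periodic with the same $g$, and $T^{\rm new}=r_{u_0}Tr_{u_0}$.

Inserting the product $r_{u_0}r_{u_0}$ among the factors of $T$ does not change $\Theta$, by (16) and $\Omega(r_u,r_u)=0$. Carry one of the two factors around the period and cancel it against the other. By §5.2, no step changes $\omega$.

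**Theorem 4 (The Bäcklund transformation is canonical).** *In the settings of Theorem 3, the periodic Bäcklund transformations just described preserve $\omega$ and all the integrals.*

## 7 The classical surfaces

We finally count the degrees of freedom $d$, that is half the dimension of a symplectic leaf. Let $m$ be even and $\Lambda\in SO(3)$, and let the twist be generic and of determinant one.

In the unconstrained case, $\dim M=m(n+1)$ and $\dim Z=1+\lfloor n/2\rfloor$. The Casimir functions are the spectral invariants of $\bar T(0)\in SO(3)$ and $\bar T(\infty)\in SO(W)$. These depend separately on the $x$- and $H$-components of the points, so that $1+\lfloor n/2\rfloor$ of them are independent. Hence
$$d=\tfrac12m(n+1)-\lfloor n/2\rfloor-1.$$

In the constrained case with $c^2\ne0$, we have $\dim M=mn+1$ and $\dim Z=\lfloor(n+1)/2\rfloor$. By Lemma 1, the point $c^2/4$ contributes $\lfloor(n+1)/2\rfloor$ independent Casimir functions. The point $0$ contributes at most one more, and it must do so because the leaves have even dimension. Hence
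$$d=\tfrac12mn-\lfloor(n+1)/2\rfloor.$$

If $n=2$ and $c^2=0$, then $\dim M/Z=2m$ and $\chi$ is a palindromic quartic in $\mu$. Its two coefficients give four functions modulo $D$. They satisfy a relation because $T(0)$ fixes $c$, and they are not all constant. By parity there are two Casimir functions, so that $d=m-1$ again.

In Schief (2001), the linear Weingarten relation $a_1\mathsf K+a_2\mathsf M=a_0$ between the discrete Gaussian and mean curvatures corresponds to the dual metric
$$S=\begin{pmatrix}a_0&a_2\\a_2&-a_1\end{pmatrix},$$
with the second surface spherical. For $\det S\ne0$ this gives $c^2=a_0/\det S$. The classical cases are therefore as follows.

| Discrete surfaces | $n$ | Constraint | Period | $d$ |
|---|---|---|---|---|
| isothermic | 2 | none | $m\ge6$ | $3m/2-2$ |
| Guichard | 3 | $c^2=1$ | $m\ge6$ | $3m/2-2$ |
| constant $\mathsf K\ne0$, constant $\mathsf M\neq0$, linear Weingarten with $a_0\neq0$ | 2 | $c^2\ne0$ | $m\ge4$ | $m-1$ |
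| minimal, linear Weingarten with $a_0=0$ | 2 | $c^2=0$ | $m\ge4$ | $m-1$ |

In all four rows one may take $\gamma=1$ without changing $\dim Z$ or $d$. The surfaces are then invariant under a screw motion.

As usual, these statements concern generic points of the phase space. They do not cover lattices which close up in space, the special reduction leading to Petot surfaces, or constrained surfaces with $(-1)^m\det\Lambda=-1$.
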